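\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title[Blow-up is controlled by the director]{Blow-up of the Ericksen--Leslie system in $\R^3$ is controlled by the director alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study strong solutions of the full Ericksen--Leslie system in $\R^3$, with arbitrary positive Frank constants and dissipative Leslie coefficients satisfying Parodi's relation and $\alpha_2\alpha_3\ne0$. We prove that a solution cannot break down while the gradient of the director $u$ stays bounded. Nothing is assumed about the velocity, although the system contains the Navier--Stokes nonlinearity. The result is also local: at the first singular time, $\nabla u$ is unbounded near every singular point of the flow. In the tumbling regime $\alpha_2\alpha_3<0$, the weaker condition $\nabla u\in L^q_tL^r_x$ with $2/q+3/r=1/2$, $6<r<\infty$, already prevents blow-up.
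\end{abstract}

\maketitle

\section{Introduction}

In the theory of Ericksen \cite{Er} and Leslie \cite{Le}, a nematic liquid crystal is described by a velocity $v$ and a unit vector field $u$, the director. Up to a null Lagrangian, the Oseen--Frank energy density with constants $k_1,k_2,k_3>0$ is
\[
W=k_0|\nabla u|^2+(k_1-k_0)(\dv u)^2+(k_2-k_0)(u\cdot\curl u)^2+(k_3-k_0)|u\times\curl u|^2,
\]
where $k_0=\min\{k_1,k_2,k_3\}$. Thus $W=\frac12\A(u)\nabla u:\nabla u$, with $\A$ smooth, symmetric and $\A\ge2k_0$. We write $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv\sigma)_i=\partial_j\sigma_{ij}$, and we denote the symmetric and antisymmetric parts of $\nabla v$ by $D$ and $\Omega$. Put
\[
P=\mathrm{Id}-u\otimes u,\qquad h=P\big(\dv(\A(u)\nabla u)-W_u\big),\qquad N=\partial_tu+v\cdot\nabla u-\Omega u .
\]
The Ericksen--Leslie system is
\begin{align}
&\partial_tv+v\cdot\nabla v+\nabla p=\dv(\sigma^E+\sigma^L),\qquad \dv v=0,\label{mom}\\
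&\gamma_1N+\gamma_2PDu=h,\qquad |u|=1,\label{dir}
\end{align}
with the Ericksen stress $\sigma^E=-(\nabla u)^T\A(u)\nabla u$ and the Leslie stress
\[
\sigma^L=\alpha_1(u\cdot Du)u\otimes u+\alpha_2N\otimes u+\alpha_3u\otimes N+\alpha_4D+\alpha_5Du\otimes u+\alpha_6u\otimes Du .
\]
We make three assumptions throughout. The first consists of the standard relations, including that of Parodi:
\begin{equation}\label{parodi}
\gamma_1=\alpha_3-\alpha_2>0,\qquad \gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3 .
\end{equation}
The second is strict dissipation. With $\beta_1=\alpha_1+\gamma_2^2/\gamma_1$ and $\beta_2=\alpha_5+\alpha_6-\gamma_2^2/\gamma_1$, there is $\nu>0$ such that
\begin{equation}\label{diss}
\alpha_4|M|^2+\beta_1(e\cdot Me)^2+\beta_2|Me|^2\ge\nu|M|^2
\end{equation}
for all $e\in S^2$ and all symmetric trace free $M$. The third is
\begin{equation}\label{nondeg}
\alpha_2\alpha_3\ne0 .
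\end{equation}
A nematic is called flow aligning if $\alpha_2\alpha_3>0$ and tumbling if $\alpha_2\alpha_3<0$, so \eqref{nondeg} excludes only the transition between the two regimes.

Much of the mathematical literature concerns a reduced system, in which $\dv\sigma^L$ is replaced by $\Delta v$ and \eqref{dir} by $\partial_tu+v\cdot\nabla u=h$. For the reduced system with equal Frank constants, Huang and Wang \cite{HW} showed that $\|\curl v\|_{L^1L^\infty}+\|\nabla u\|_{L^2L^\infty}$ diverges at a singular time, and Huang, Lin, Liu and Wang \cite{HLLW} constructed singular solutions in bounded domains. Hong, Li and Xin \cite{HLX} treated arbitrary Frank constants. They proved local well-posedness, and blow-up criteria in which each of $v$ and $u$ is subject to a condition of Serrin type \cite{Se} or of Beale--Kato--Majda type \cite{BKM}. Hong and Mei \cite{HM} developed the theory for $(v,\nabla u)$ in $L^3_{\rm uloc}$. For the full system, local strong solutions were obtained by Wang, Zhang and Zhang \cite{WZZ}, Wang and Wang \cite{WW}, and Feng, Hong and Mei \cite{FHM}.

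All the continuation criteria in these works contain a hypothesis on the velocity. For the reduced system there is a good reason: it becomes the Navier--Stokes equations when $u$ is constant, so removing that hypothesis would solve the Navier--Stokes regularity problem. In this paper we show that for the full system the hypothesis on the velocity can be removed.

We use the class of solutions of \cite{HLX,FHM}. Fix $u_\infty\in S^2$.

\begin{defn}
A pair $(u,v)$ is a \emph{strong solution} on $(0,T)$ if it satisfies \eqref{mom}--\eqref{dir} almost everywhere and
\begin{gather*}
u-u_\infty\in L^2(0,T;H^3),\qquad \partial_tu\in L^2(0,T;H^1),\\
v\in L^2(0,T;H^2),\qquad \partial_tv\in L^2(0,T;L^2).
\end{gather*}
In particular $(v,\nabla u)\in C([0,T];H^1)$.
\end{defn}

\begin{defn}
Let $T^*<\infty$, and let $(u,v)$ be a strong solution on $(0,T)$ for every $T<T^*$. For an open set $O$, consider the property
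\begin{equation}\label{reg}
(v,\nabla u)\in L^\infty(0,T^*;H^1(O))\cap L^2(0,T^*;H^2(O)).
\end{equation}
We call $T^*$ the \emph{maximal existence time} if \eqref{reg} fails for $O=\R^3$. We call $x_0$ a \emph{singular point} at time $T^*$ if \eqref{reg} fails for every ball $O$ centred at $x_0$.
\end{defn}

Our main result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{parodi}--\eqref{nondeg}. If $T^*<\infty$ is the maximal existence time of a strong solution of \eqref{mom}--\eqref{dir}, then
\[
\|\nabla u\|_{L^\infty(\R^3\times(T_0,T^*))}=\infty\qquad\text{for every }T_0\in(0,T^*).
\]
\end{theorem}

The director also detects the place of the singularity.

\begin{theorem}\label{thm2}
Assume \eqref{parodi}--\eqref{nondeg}. If $x_0$ is a singular point at time $T^*$, then
\[
\|\nabla u\|_{L^\infty(B_R(x_0)\times(T_0,T^*))}=\infty\qquad\text{for every }R>0\text{ and }T_0\in(0,T^*).
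\]
\end{theorem}

To explain the proof, put $\lambda=-\gamma_2/\gamma_1$ and write \eqref{dir} as
\begin{equation}\label{dirb}
\partial_tu+v\cdot\nabla u=b+\gamma_1^{-1}h,\qquad b=\Omega u+\lambda PDu .
\end{equation}
When $\nabla u$ is bounded, the only dangerous term in the $H^1$ estimate for $(v,\nabla u)$ is the vortex stretching term $\int\partial_kv_j\,\partial_jv_i\,\partial_kv_i$. We control it through $b$, the rate at which the flow turns the director. There are two difficulties.

First, $b$ contains only two of the eight components of $\nabla v$. For $u=e_3$ it is a multiple of $\partial_3v_h-\kappa\nabla_hv_3$, where $v_h=(v_1,v_2)$, $\nabla_h=(\partial_1,\partial_2)$ and $\kappa=-\alpha_3/\alpha_2$. In the flow aligning case, $b=0$ leads to a wave equation for $v_3$, and there are shear flows which do not turn the director at all. We show in Lemma \ref{stretch} that vortex stretching is nevertheless a divergence plus a multiple of $b$.

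Second, $b$ is related to the \emph{time} derivative of $u$, on which we have no hypothesis. However, $b$ is essentially the divergence of a field $F$ that is linear in $v$, and the momentum equation limits how fast $F$ can change. We use this through the inequality
\begin{equation}\label{model}
\iint|\partial_tf|^4\le C\|\nabla f\|_{L^\infty}^2\iint|\partial_tF|^2\qquad\text{if }\partial_tf=\dv F ,
\end{equation}
of which Lemma \ref{rising} is a localized version. Together with the basic energy law, it gives exactly the power needed to close the estimate.

In the tumbling case $b$ controls more of $\nabla v$, and we obtain a criterion of Serrin type.

\begin{theorem}\label{thm3}
Assume \eqref{parodi}--\eqref{nondeg}, and let $T^*<\infty$ be the maximal existence time of a strong solution. Let $T_0\in(0,T^*)$ and
\begin{equation}\label{qr}
\frac2q+\frac3r=\frac12,\qquad 6<r<\infty .
\end{equation}
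\begin{itemize}
\item[(i)] If $\alpha_2\alpha_3<0$, then $\|\nabla u\|_{L^q(T_0,T^*;L^r)}=\infty$.
\item[(ii)] In both regimes, $\|\nabla u\|_{L^q(T_0,T^*;L^r)}+\|\partial_tu\|_{L^2(T_0,T^*;L^3)}=\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) Take $q=r=10$ in Theorem \ref{thm3}(ii). Since $L^\infty H^1\cap L^2H^2\subset L^{10}L^{10}$, it follows that if $u$ has the regularity of a strong solution up to time $T^*$, then so does $v$.

(ii) In the tumbling case, Theorem \ref{thm3}(i) with large $r$ and the energy bound show that $(T^*-t)^\theta\|\nabla u(t)\|_{L^\infty}$ is unbounded near $T^*$ for every $\theta<\frac14$.

(iii) Our conditions on $\nabla u$ are stronger than the scale invariant condition $2/q+3/r=1$, which \cite{HLX} imposes together with a condition on $v$. We do not know whether the scale invariant condition suffices by itself. We also leave open the case $\alpha_2\alpha_3=0$.
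\end{remark}

\begin{remark}
The closest earlier ideas come from the Navier--Stokes equations. For $\lambda=0$ we have $b=\frac12\curl v\times u$. Chae and Choe \cite{CC} showed that two components of the vorticity control blow-up, and Miller \cite{Mi} allowed the plane of these components to vary. The exponent $\frac12$ in \eqref{qr} is the one in the refinement by Beir\~ao da Veiga and Berselli \cite{BB} of the Constantin--Fefferman criterion \cite{CF} on the direction of vorticity. Those results assume information about the vorticity, whereas here it has to be derived from the director. The proof of \eqref{model} combines F.~Riesz's rising sun construction with the idea of testing an equation against a Lipschitz truncation, as in \cite{Lew}.
\end{remark}

Section \ref{sec2} contains the energy estimates, and Section \ref{sec3} treats the vortex stretching term. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec4}, and Theorem \ref{thm3} in Section \ref{sec5}.

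\section{Energy estimates}\label{sec2}

We write $\|\cdot\|_m$ for the norm of $L^m(\R^3)$ and sum over repeated indices. Set
\[
a_+=\frac{1+\lambda}2=-\frac{\alpha_2}{\gamma_1},\qquad a_-=\frac{1-\lambda}2=\frac{\alpha_3}{\gamma_1},\qquad \B(u)M=P(a_+Mu-a_-M^Tu),
\]
so that $b=\B(u)\nabla v$. Substituting $N=\lambda PDu+\gamma_1^{-1}h$ in the Leslie stress and using \eqref{parodi}, we find
\begin{equation}\label{split}
\sigma^L=\sigma^V(u,D)-\B(u)^*h,
\end{equation}
where $\B(u)^*$ is the adjoint of $\B(u)$ and
\[
\sigma^V(u,D)=\alpha_4D+\beta_1(u\cdot Du)u\otimes u+\tfrac12\beta_2(Du\otimes u+u\otimes Du).
\]
This tensor is symmetric, and $\sigma^V(u,D):D\ge\nu|D|^2$ by \eqref{diss}. We put
\[
\sigma=\sigma^E+\sigma^L,\qquad Z=|\nabla v|+|\nabla^2u|,\qquad Z_1=|\nabla^2v|+|\nabla^3u| .
\]
The constraint gives $|\nabla u|^2=-u\cdot\Delta u$. Hence
\begin{equation}\label{point}
|h|\le C|\nabla^2u|,\qquad |\partial_tu+v\cdot\nabla u|\le CZ,\qquad |\nabla\sigma|\le C(Z_1+|\nabla u|Z).
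\end{equation}

\begin{lemma}\label{energy}
If $(u,v)$ is a strong solution on $(0,T)$ for all $T<T^*$, then
\[
\sup_{0<t<T^*}\big(\|v\|_2^2+\|\nabla u\|_2^2\big)+\int_0^{T^*}\big(\|\nabla v\|_2^2+\|h\|_2^2\big)\,dt<\infty .
\]
\end{lemma}

\begin{proof}
We have $\dv\sigma^E=-\nabla W-(\nabla u)^Th$. Test \eqref{mom} with $v$ and \eqref{dirb} with $-h$. By \eqref{split} the terms $\int h\cdot b$ cancel, and
\[
\frac d{dt}\int\Big(\frac12|v|^2+W\Big)+\int\big(\sigma^V(u,D):D+\gamma_1^{-1}|h|^2\big)=0 .
\]
The claim follows since $2\|D\|_2^2=\|\nabla v\|_2^2$.
\end{proof}

In the rest of this section, $\eta\ge0$ is either identically $1$ or belongs to $C_c^\infty(\R^3)$. As in \cite{HLX}, we use the constraint to lower the order of normal components.

\begin{lemma}
For a strong solution and almost every $t$,
\begin{align}
\int\eta^2|\nabla^2u|^2&\le C\int\eta^2(|h|^2+|\nabla u|^4)+C\int|\nabla\eta|^2|\nabla u|^2,\label{H2}\\
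\int\eta^2|\nabla^2u|^4&\le C\int|\nabla u|^2\big(\eta^2|\nabla^3u|^2+|\nabla\eta|^2|\nabla^2u|^2\big).\label{L4}
\end{align}
\end{lemma}

\begin{proof}
For $\phi\in H^2$, two integrations by parts and Young's inequality give
\begin{equation}\label{garding}
\int\eta^2\dv(\A(u)\nabla\phi)\cdot\Delta\phi\ge k_0\int\eta^2|\nabla^2\phi|^2-C\int(\eta^2|\nabla u|^2+|\nabla\eta|^2)|\nabla\phi|^2 .
\end{equation}
Since $u\cdot\Delta u=-|\nabla u|^2$, we have
\[
h\cdot\Delta u=\dv(\A(u)\nabla u)\cdot\Delta u+O(|\nabla u|^2|\nabla^2u|).
\]
Thus \eqref{garding} with $\phi=u-u_\infty$ yields \eqref{H2}. For \eqref{L4}, write its left side as $-\int\partial_ju\cdot\partial_i(\eta^2|\nabla^2u|^2\partial_i\partial_ju)$ and apply the Cauchy--Schwarz inequality.
\end{proof}

The next lemma isolates the vortex stretching term
\[
\mathcal C(\nabla v)=\partial_kv_j\,\partial_jv_i\,\partial_kv_i=(\nabla v)^2:\nabla v .
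\]
Define
\[
E_\eta=\frac12\int\eta^2\big(|\nabla v|^2+\A(u)\nabla\partial_ku:\nabla\partial_ku\big),
\]
which is comparable to $\|\eta Z\|_2^2$.

\begin{lemma}\label{high}
There are $c,C>0$, depending only on the coefficients, such that every strong solution satisfies
\[
\frac d{dt}E_\eta+c\int\eta^2Z_1^2\le-\int\eta^2\mathcal C(\nabla v)+C\mathcal R_\eta ,
\]
where
\[
\mathcal R_\eta=\int(\eta^2|\nabla u|^2+|\nabla\eta|^2)Z^2+\int\eta|\nabla\eta|\,(|v|Z+|\nabla p|)Z .
\]
\end{lemma}

\begin{proof}
We write $\mathcal O$ for any quantity bounded in absolute value by $\varepsilon\int\eta^2Z_1^2+C_\varepsilon\mathcal R_\eta$ for every $\varepsilon>0$. All terms below are integrable in time for a strong solution, and the identities are justified by mollification.

By \eqref{split},
\[
\partial_k\sigma=\sigma^V(u,\partial_kD)-\B(u)^*\partial_kh+O(|\nabla u|Z).
\]
Differentiate \eqref{mom} in $x_k$ and test with $\eta^2\partial_kv$. The pressure contributes $2\int\eta\,\partial_kp\,\nabla\eta\cdot\partial_kv=\mathcal O$. Since $\dv v=0$, integration by parts gives $2\int\eta^2|\nabla D|^2=\int\eta^2|\nabla^2v|^2+\mathcal O$. Therefore
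\begin{equation}\label{hv}
\begin{split}
\frac12\frac d{dt}\int\eta^2|\nabla v|^2+\frac\nu2\int\eta^2|\nabla^2v|^2\le{}&-\int\eta^2\mathcal C(\nabla v)\\
&+\int\eta^2\partial_kh\cdot\B(u)\nabla\partial_kv+\mathcal O .
\end{split}
\end{equation}

Let $U_k=\partial_ku$. Differentiating \eqref{dirb} and the definition of $h$, we obtain
\begin{align}
\partial_tU_k+v\cdot\nabla U_k&=\B(u)\nabla\partial_kv+\gamma_1^{-1}P\partial_kh+O(|\nabla u|Z),\label{Uk}\\
P\dv(\A\nabla U_k)&=P\partial_kh+O(|\nabla u|Z).\label{hk}
\end{align}
Test \eqref{Uk} with $-\dv(\eta^2\A\nabla U_k)$. By \eqref{point}, the material derivative of $\A(u)$ is $O(Z)$. The left side therefore gives $\frac12\frac d{dt}\int\eta^2\A\nabla U_k:\nabla U_k$, with an error bounded by
\[
C\int\eta^2Z|\nabla^2u|^2+C\int\eta|\nabla\eta||v|Z^2 .
\]
This error is $\mathcal O$, because
\[
\int\eta^2Z|\nabla^2u|^2=-\int\partial_ju\cdot\partial_i(\eta^2Z\partial_i\partial_ju)\le C\int|\nabla u|\big(\eta^2ZZ_1+\eta|\nabla\eta|Z^2\big).
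\]
The two main terms on the right of \eqref{Uk} are orthogonal to $u$, so \eqref{hk} applies to them. We conclude that
\begin{equation}\label{hu}
\begin{split}
\frac12\frac d{dt}\int\eta^2\A\nabla U_k:\nabla U_k&+\gamma_1^{-1}\sum_k\int\eta^2|P\partial_kh|^2\\
&=-\int\eta^2\partial_kh\cdot\B(u)\nabla\partial_kv+\mathcal O .
\end{split}
\end{equation}

Finally, $u\cdot\Delta U_k=-\partial_k|\nabla u|^2-U_k\cdot\Delta u=O(|\nabla u|Z)$. Hence \eqref{garding} and \eqref{hk} give
\[
k_0\int\eta^2|\nabla^3u|^2\le\int\eta^2P\partial_kh\cdot\Delta U_k+\mathcal O,
\]
and so $\int\eta^2|\nabla^3u|^2\le C\sum_k\int\eta^2|P\partial_kh|^2+\mathcal O$. Add \eqref{hv} and \eqref{hu} and take $\varepsilon$ small.
\end{proof}

\section{The vortex stretching term}\label{sec3}

The lemma of this section does not use the equations of motion. It is where \eqref{nondeg} enters.

\begin{lemma}\label{stretch}
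Assume $a_+a_-\ne0$. There is a vector $\Phi(e;z,M)\in\R^3$, smooth in $e\in S^2$, linear in $z\in\R^3$ and quadratic in $M\in\R^{3\times3}$, with the following property. If $u,v\in H^2_{\rm loc}$, $|u|=1$ and $\dv v=0$, then almost everywhere
\begin{equation}\label{null}
\big|\mathcal C(\nabla v)-\dv[\Phi(u;v,\nabla v)]\big|\le C|b|\big(|\nabla v|^2+|v||\nabla^2v|\big)+C|\nabla u||v||\nabla v|^2,
\end{equation}
where $b=\B(u)\nabla v$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We first take $u\equiv e_3$. Write $v=(v_h,w)$ and
\[
\nabla v=\begin{pmatrix}H&m\\ n^T&s\end{pmatrix},\qquad H=\nabla_hv_h,\quad m=\partial_3v_h,\quad n=\nabla_hw,\quad s=\partial_3w=-\tr H .
\]
Let $\zeta=\partial_1v_2-\partial_2v_1$, $\kappa=a_-/a_+\ne0$ and $\beta=m-\kappa n$. Then $b=(a_+\beta,0)$, and
\begin{equation}\label{beta}
\partial_1\beta_2-\partial_2\beta_1=\partial_3\zeta,\qquad \dv_h\beta=-\partial_3s-\kappa\Delta_hw .
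\end{equation}

For two cubic expressions in $v$ and its derivatives, write $X\sim Y$ if $X-Y$ is a linear combination, with constant coefficients, of terms of the forms
\[
\partial(v\,\partial v\,\partial v),\qquad \beta\,\partial v\,\partial v,\qquad \beta\,v\,\partial^2v .
\]
By the product rule, every term of the form $v\,\partial v\,\partial\beta$ is $\sim0$. Also $\det\nabla v\sim0$, as it is a divergence of the first form. We claim that $\mathcal C(\nabla v)\sim0$.

Multiplying the blocks gives
\[
\mathcal C(\nabla v)=H^2:H+s^3+m\cdot Hn+m\cdot Hm+n\cdot Hn+s\big(|m|^2+|n|^2+m\cdot n\big).
\]
Since $H^2=-sH-(\det H)\mathrm{Id}$ and $|H|^2=s^2+\zeta^2-2\det H$, we have
\[
H^2:H+s^3=-s\zeta^2+3s\det H .
\]
Put $J=n\cdot Hn+s|n|^2$. Replacing $m$ by $\kappa n$, we get
\begin{align*}
\mathcal C(\nabla v)&\sim-s\zeta^2+3s\det H+(1+\kappa+\kappa^2)J,\\
\det\nabla v&=s\det H+s\,n\cdot m+n\cdot Hm\sim s\det H+\kappa J .
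\end{align*}
Consequently
\begin{equation}\label{CJ}
\mathcal C(\nabla v)\sim-s\zeta^2+(1-\kappa)^2J .
\end{equation}

The first identity in \eqref{beta} gives $s\zeta^2\sim-2w\zeta\,\partial_3\zeta\sim0$. To treat $J$, we use $n=\nabla_hw$ and $\dv_hv_h=-s$:
\[
n\cdot Hn\sim-(v_h\cdot n)\Delta_hw-\tfrac12v_h\cdot\nabla_h|n|^2\sim-(v_h\cdot n)\Delta_hw-\tfrac12s|n|^2 .
\]
By the second identity in \eqref{beta} and $\partial_3n=\nabla_hs$,
\[
-\kappa(v_h\cdot n)\Delta_hw\sim(v_h\cdot n)\partial_3s\sim-s\,m\cdot n-s\,v_h\cdot\nabla_hs\sim-\kappa s|n|^2-\tfrac12s^3 .
\]
Hence $\kappa J\sim-\frac12(s^3+\kappa s|n|^2)$. Using \eqref{beta} once more,
\[
s^3\sim-2ws\,\partial_3s\sim2\kappa ws\,\Delta_hw\sim-2\kappa s|n|^2-\kappa w\,\partial_3|n|^2\sim-\kappa s|n|^2 .
\]
Thus $\kappa J\sim0$. Since $\kappa\ne0$, the claim follows from \eqref{CJ}.

\textbf{Step 2.} Step 1 proves \eqref{null} for $u\equiv e_3$, as a pointwise algebraic statement about $(v,\nabla v,\nabla^2v)$. Cover $S^2$ by finitely many open sets, on each of which a rotation taking $e_3$ to $e$ can be chosen to depend smoothly on $e$. The form $\mathcal C$ is invariant under rotations and $\B$ is equivariant. Rotating the flux found in Step 1 and using a partition of unity on $S^2$, we obtain a smooth $\Phi$ for which \eqref{null} holds for every constant $u\equiv e$, uniformly in $e$.

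For variable $u$, apply this at a point $x$ with $e=u(x)$. The divergence of $\Phi(u;v,\nabla v)$ at $x$ differs from that of $\Phi(e;v,\nabla v)$ by $O(|\nabla u||v||\nabla v|^2)$.
\end{proof}

\section{Blow-up criteria of Lipschitz type}\label{sec4}

We write \eqref{dirb} as
\begin{equation}\label{cons}
\partial_tf=\dv F+g,
\end{equation}
where
\begin{equation}\label{fFg}
f=u-u_\infty,\quad F=a_+(Pv)\otimes u-a_-(u\cdot v)P,\quad |g|\le C(|h|+|v||\nabla u|).
\end{equation}
Indeed, $\dv F=b+O(|v||\nabla u|)$.

We shall twice need to extend a solution of \eqref{cons} from an interval $I=(t_0,t_1)$ of length $\tau$ to all times. For $0<s<\tau$ set
\begin{align*}
f(t_1+s)&=4f(t_1-s/2)-3f(t_1-s),\\
(F,g)(t_1+s)&=3(F,g)(t_1-s)-2(F,g)(t_1-s/2),
\end{align*}
and proceed symmetrically at $t_0$. This preserves \eqref{cons}, and neither $f$ nor $F$ jumps at $t_0$ or $t_1$. Then take $\vartheta\in C_c^\infty(t_0-\tau,t_1+\tau)$ with $0\le\vartheta\le1$, $\vartheta=1$ on $I$ and $|\vartheta'|\le C/\tau$, and make the replacement
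\begin{equation}\label{ext}
(f,F,g)\longmapsto(\vartheta f,\ \vartheta F,\ \vartheta g+\vartheta'f).
\end{equation}
The new triple solves \eqref{cons} for all times and has compact support in time.

Theorems \ref{thm1} and \ref{thm2} are proved together. In the \emph{global case} let $U=\R^3$ and $\eta\equiv1$. In the \emph{local case} let $U=B_{3R}(x_0)$ and $\eta=\chi^2$, where $\chi\in C_c^\infty(B_{2R}(x_0))$, $0\le\chi\le1$ and $\chi=1$ on $B_R(x_0)$. In both cases
\begin{equation}\label{eta}
0\le\eta\le1,\qquad|\nabla\eta|^2\le C\eta .
\end{equation}
Unless stated otherwise, double integrals are over $U\times I$.

\begin{lemma}\label{rising}
Let $f$ be a bounded real function with $|\nabla f|\le K$ which satisfies \eqref{cons} on $U\times I$. Suppose that $f,F,g\in L^4(U\times I)$ and $F,\partial_tF\in L^2(U\times I)$. Then
\begin{align*}
\iint\eta^3|\partial_tf|^4\le{}& CK^2\iint\eta^3\big(|\partial_tF|^2+\tau^{-2}|F|^2\big)\\
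&+C\iint\Big[\eta^3\big(|g|^4+\tau^{-4}|f|^4\big)+\eta|F|^4\Big],
\end{align*}
where $C$ depends only on the constant in \eqref{eta}.
\end{lemma}

\begin{proof}
By \eqref{ext}, it suffices to prove the estimate on $U\times\R$, without the terms containing $\tau$, for triples with compact support in time. Mollification preserves \eqref{cons} and the gradient bound near the support of $\eta$. We may therefore assume that $f,F,g$ are smooth and that the left side is finite. In the global case, the mollified $\partial_tf$ tends to zero uniformly as $|x|\to\infty$.

For $V>0$ define
\[
\varphi(x,t)=\sup_{s\le t}\big(f(x,t)-f(x,s)-V(t-s)\big)\ge0 .
\]
This function is locally Lipschitz, and $\eta\varphi$ has compact support. The function
\[
f(x,t)-Vt-\varphi(x,t)=\inf_{s\le t}\,(f(x,s)-Vs)
\]
is locally constant in $t$ where $\varphi>0$. Hence, almost everywhere,
\begin{equation}\label{phi}
\partial_t\varphi=(\partial_tf-V)\mathbf 1_{\{\varphi>0\}},\qquad|\nabla\varphi|\le2K\mathbf 1_{\{\varphi>0\}} .
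\end{equation}
Let $\mathcal M(x,t)=\sup_{s<t}(t-s)^{-1}\int_s^t|\partial_tf(x,t')|\,dt'$. Then
\begin{equation}\label{sets}
\{\partial_tf>V\}\subset\{\varphi>0\}\subset\{\mathcal M>V\}.
\end{equation}

On $\{\eta>0\}$ put $\tilde g=g-3F\cdot\nabla\eta/\eta$, so that $\eta^3\partial_tf=\dv(\eta^3F)+\eta^3\tilde g$. Multiply this equation by $\partial_t\varphi$. Using \eqref{phi} and $\int_\R\partial_t\varphi\,dt=0$, and integrating by parts in $t$ and then in $x$, we obtain
\[
\iint\eta^3|\partial_t\varphi|^2=\iint\eta^3\partial_tf\,\partial_t\varphi=\iint\eta^3\big(\partial_tF\cdot\nabla\varphi+\tilde g\,\partial_t\varphi\big).
\]
By \eqref{phi}, \eqref{sets} and Young's inequality,
\[
\iint\eta^3(\partial_tf-V)_+^2\le\iint_{\{\mathcal M>V\}}\eta^3\big(4K|\partial_tF|+\tilde g^2\big).
\]
Multiply by $V$, integrate over $V\in(0,\infty)$, and add the same inequality for $-f$. The result is
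\[
\iint\eta^3|\partial_tf|^4\le12\iint\eta^3\mathcal M^2\big(4K|\partial_tF|+\tilde g^2\big).
\]
The Hardy--Littlewood inequality in $t$, for each fixed $x$, gives $\iint\eta^3\mathcal M^4\le C\iint\eta^3|\partial_tf|^4$. By \eqref{eta}, $\eta^3\tilde g^4\le C(\eta^3g^4+\eta|F|^4)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

With $\Sigma=\sigma-v\otimes v$, the momentum equation reads $\partial_tv+\nabla p=\dv\Sigma$. We normalize the pressure by $p=\Delta^{-1}\partial_i\partial_j\Sigma_{ij}$.

\begin{lemma}\label{press}
At almost every time at which $|\nabla u|\le K$ on $U$,
\[
\int\eta^3\big(|\nabla p|^2+|\partial_tv|^2\big)\le C\int\eta^3|\dv\Sigma|^2+C\big(1+\|\nabla v\|_2^2+\|h\|_2^2\big).
\]
Here $C$ depends on $K$, $R$, $\eta$, the coefficients and the initial energy.
\end{lemma}

\begin{proof}
It suffices to estimate $\nabla p$. In the global case $\|\nabla p\|_2\le\|\dv\Sigma\|_2$.

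In the local case, split $\Sigma$ into its restrictions to $U$ and to $\R^3\setminus U$. The Calder\'on--Zygmund inequality and the decay of the kernel give
\begin{align*}
\|p\|_{L^{6/5}(B_{2R}(x_0))}&\le C\|\Sigma\|_{L^{6/5}(U)}+C\big(\|\sigma^L\|_2+\|\sigma^E\|_1+\|v\|_2^2\big)\\
&\le C(1+\|\nabla v\|_2+\|h\|_2),
\end{align*}
where we used $\|v\|_{12/5}^2\le C\|v\|_2^{3/2}\|\nabla v\|_2^{1/2}$. Let $\theta=\eta^{3/2}$, so that $|\nabla\theta|^2\le C\theta$. Testing $\Delta p=\dv\dv\Sigma$ with $\theta^2p$ yields
\[
\|\theta\nabla p\|_2^2+\|\nabla(\theta p)\|_2^2\le C\|\theta\dv\Sigma\|_2^2+C\int\theta p^2 .
\]
The last integral is at most $\|\theta p\|_6\|p\|_{L^{6/5}(B_{2R}(x_0))}$. We conclude by the inequalities of Sobolev and Young.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Suppose that $|\nabla u|\le K$ on $\R^3\times(T_0,T^*)$ in the global case, or on $B_{4R}(x_0)\times(T_0,T^*)$ in the local case. We prove \eqref{reg} with $O=\R^3$ or $O=B_R(x_0)$, respectively.

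By Lemma \ref{energy} and \eqref{H2}, the function
\[
\D(t)=1+\|\nabla v\|_2^2+\|h\|_2^2+\|\nabla^2u\|_{L^2(U)}^2
\]
is integrable on $(T_0,T^*)$. Since $\|\partial_tu\|^2_{L^2(U)}\le C\D$ and $|u|=1$, the norm $\|u-u_\infty\|_{L^4(U)}$ is bounded on this interval. Let $t_0\in(T_0,T^*)$ be such that
\[
\delta:=\int_{t_0}^{T^*}\D\,dt\le1 .
\]
For $\frac12(t_0+T^*)<t_1<T^*$ put $I=(t_0,t_1)$ and
\begin{equation}\label{S}
S=1+\sup_I\|\eta Z\|_2^2+\int_I\|\eta Z_1\|_2^2\,dt<\infty .
\end{equation}
Constants $C$ will be independent of $t_0$ and $t_1$. Constants $C_0$ may depend on $t_0$ but not on $t_1$. We must show that $S\le C_0$ for a suitable $t_0$.

\textbf{Step 1.} We collect some interpolation estimates. By the Sobolev inequality and Lemma \ref{energy},
\[
\|v\|_6^2\le C\D,\qquad\sup_I\|\eta v\|_6^2\le CS,\qquad\int_I\|\eta Z\|_6^2\,dt\le CS .
\]
H\"older's inequality then gives
\begin{align}
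\iint\eta|v|^4&\le\int_I\|\eta v\|_6\|v\|_2\|v\|_6^2\,dt\le C\delta S^{1/2},\label{i1}\\
\iint\eta^3|v|^2Z^2&\le\int_I\|\eta v\|_6^2\|\eta Z\|_6\|Z\|_{L^2(U)}\,dt\le CS^{3/2},\label{i2}\\
\iint\eta^{5/3}|\nabla v|^{8/3}&\le\int_I\|\eta\nabla v\|_2^{2/3}\|\eta\nabla v\|_6\|\nabla v\|_2\,dt\le C\delta^{1/2}S^{5/6}.\notag
\end{align}
Moreover, by \eqref{i1},
\[
\iint\eta^{5/3}(|v||\nabla^2v|)^{4/3}\le\Big(\iint\eta|v|^4\Big)^{1/3}\Big(\iint\eta^2|\nabla^2v|^2\Big)^{2/3}\le C\delta^{1/3}S^{5/6}.
\]
Thus $Q=|\nabla v|^2+|v||\nabla^2v|$ satisfies
\begin{equation}\label{Q}
\Big(\iint\eta^{5/3}Q^{4/3}\Big)^{3/4}\le C\delta^{1/4}S^{5/8}.
\end{equation}

\textbf{Step 2.} We estimate $b$. By \eqref{point}, $|\dv\Sigma|\le C(Z_1+Z+|v|Z)$ on $U$. Lemma \ref{press} and \eqref{i2} therefore give
\begin{equation}\label{pv}
\iint\eta^3\big(|\nabla p|^2+|\partial_tv|^2\big)\le CS^{3/2}.
\end{equation}
For $F$ and $g$ in \eqref{fFg}, we have on $U$
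\[
|\partial_tF|\le C\big(|\partial_tv|+|v|Z+|v|^2\big),\qquad|g|\le C\big(|\nabla^2u|+|v|\big).
\]
It follows from \eqref{pv}, \eqref{i1}, \eqref{i2} and \eqref{L4} that
\[
\iint\eta^3|\partial_tF|^2\le CS^{3/2},\qquad\iint\big(\eta^3|g|^4+\eta^3|h|^4+\eta|F|^4\big)\le CS .
\]
The integrability hypotheses of Lemma \ref{rising} hold because the solution is strong on $(0,t_1)$; for $g\in L^4(U\times I)$, use \eqref{L4} with a larger cut-off. Apply that lemma to each component of $f$. Since $\tau\ge\frac12(T^*-t_0)$, the terms containing $\tau$ are bounded by $C_0$. In view of \eqref{dirb}, we obtain
\begin{equation}\label{b4}
\iint\eta^3|b|^4\le CS^{3/2}+C_0 .
\end{equation}

\textbf{Step 3.} We close the energy estimate. By \eqref{i2} and \eqref{pv},
\begin{equation}\label{low}
\iint\eta^{3/2}(|v|Z+|\nabla p|)Z\le CS^{3/4}\Big(\iint Z^2\Big)^{1/2}\le CS^{3/4}.
\end{equation}
Together with \eqref{eta}, this shows that $\int_I\mathcal R_\eta\,dt\le CS^{3/4}$.

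Multiply \eqref{null} by $\eta^2$ and integrate. The flux contributes at most $C\int\eta|\nabla\eta||v||\nabla v|^2$. This term and the last term of \eqref{null} are both covered by \eqref{low}. Using \eqref{b4} and \eqref{Q}, we find
\begin{align*}
\int_I\Big|\int\eta^2\mathcal C(\nabla v)\,dx\Big|\,dt&\le C\Big(\iint\eta^3|b|^4\Big)^{1/4}\Big(\iint\eta^{5/3}Q^{4/3}\Big)^{3/4}+CS^{3/4}\\
&\le C\delta^{1/4}S+C_0S^{3/4}.
\end{align*}
Integrating the inequality of Lemma \ref{high} from $t_0$ to any time in $I$, we arrive at
\[
S\le C\delta^{1/4}S+C_0S^{3/4}.
\]
Fix $t_0$ so close to $T^*$ that $C\delta^{1/4}\le\frac12$. Then $S\le(2C_0)^4$, independently of $t_1$. Letting $t_1\to T^*$ gives \eqref{reg}.
\end{proof}

\section{Blow-up criteria of Serrin type}\label{sec5}

Let $q,r$ satisfy \eqref{qr}, so that $4<q<\infty$. We write $\|\cdot\|_{m,n}$ for the norm of $L^m(I;L^n(\R^3))$, and define
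\[
\frac1{q_\pm}=\frac14\pm\frac1{2q},\qquad\frac1{r_\pm}=\frac14\pm\frac1{2r},\qquad\|\cdot\|_\pm=\|\cdot\|_{q_\pm,r_\pm}.
\]
Then $3<r_+<4<r_-<6$, $4<q_-<8$, and
\begin{equation}\label{scal}
\frac2{q_+}+\frac3{r_+}=\frac32,\qquad\frac2{q_-}+\frac3{r_-}=1,\qquad\frac2{2q}+\frac3{r_+}=1 .
\end{equation}
We shall repeatedly use H\"older's inequality in the forms
\[
\|\phi\psi\|_{2,2}\le\|\phi\|_+\|\psi\|_-,\qquad\|\phi\psi\|_+\le\|\phi\|_{q,r}\|\psi\|_- .
\]
The first lemma takes the place of Lemma \ref{rising}.

\begin{lemma}\label{LP}
Let $f,F\in H^1(I;L^2)$ and $g\in L^2(I;L^2)$ satisfy \eqref{cons}, and suppose that $\partial_t\dv F=\dv G$. Then
\[
\|\dv F\|_+\le C\|\nabla f\|_{q,r}^{1/2}\big(\|G\|_{2,2}+\tau^{-1}\|F\|_{2,2}\big)^{1/2}+C\|g\|_++C\tau^{-1}\|f\|_+ .
\]
\end{lemma}

\begin{proof}
Use the extension \eqref{ext}. Extend $G$ by $G(t_1+s)=G(t_1-s/2)-3G(t_1-s)$, and symmetrically at $t_0$, and replace it by $\vartheta G+\vartheta'F$. This reduces the lemma to the case $I=\R$, without the terms containing $\tau$.

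Denote by $\psi_{jk}$ the Littlewood--Paley projection of $\psi$ to time frequencies of size $2^j$ and space frequencies of size $2^k$, where $j,k\in\mathbb Z$. For $1<m,n<\infty$,
\[
\Big\|\Big(\sum_{j,k}|\psi_{jk}|^2\Big)^{1/2}\Big\|_{m,n}\simeq\|\psi\|_{m,n},
\]
and the upper bound holds for dyadic dilates of any two smooth multipliers supported in annuli. These standard inequalities follow by applying the vector valued theory of \cite{BCP} in $x$ and then in $t$.

Let $\phi=\dv F=\partial_tf-g$. Then $|\phi_{jk}|^2\le2|\phi_{jk}||\partial_tf_{jk}|+|g_{jk}|^2$, and so
\[
\sum|\phi_{jk}|^2\le2\Big(\sum|2^{j-k}\phi_{jk}|^2\Big)^{1/2}\Big(\sum|2^{k-j}\partial_tf_{jk}|^2\Big)^{1/2}+\sum|g_{jk}|^2 .
\]
Since $\partial_t\phi=\dv G$, the first square function on the right has $L^2L^2$ norm at most $C\|G\|_{2,2}$. The second has $L^qL^r$ norm at most $C\|\nabla f\|_{q,r}$. As $2/q_+=1/2+1/q$ and $2/r_+=1/2+1/r$, H\"older's inequality gives the result.
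\end{proof}

We next show that $G$ can be chosen so that the convective terms involve only the part
\[
Y=|(\nabla v)u|+|(\nabla v)^Tu|
\]
of the velocity gradient.

\begin{lemma}\label{Glem}
For a strong solution and $F$ as in \eqref{fFg}, we have $\partial_t\dv F=\dv G$ with
\[
\|G\|_{2,2}\le C\|v\|_-\big(\|Y\|_++\|h\|_++\|\nabla u\|_{q,r}\|v\|_-\big)+C\|\dv\sigma\|_{2,2}.
\]
\end{lemma}

\begin{proof}
Let $R_i$ be the Riesz transforms and $\mathbb P$ the Leray projection. Put $\pi=R_iR_j(v_iv_j)$ and $\Pi=v\otimes v+\pi\,\mathrm{Id}$. Then $\partial_tv=-\dv\Pi+\mathbb P\dv\sigma$, and
\[
\partial_tF=-a_+(P\dv\Pi)\otimes u+a_-(u\cdot\dv\Pi)P+O\big(|\mathbb P\dv\sigma|+|v||\partial_tu|\big).
\]
The remainder satisfies the required bound, since $|\partial_tu|\le C(Y+|h|+|v||\nabla u|)$. In the second term,
\[
u\cdot\dv\Pi=v\cdot(\nabla v)^Tu+u\cdot\nabla\pi .
\]
In the divergence of the first term we exchange the two derivatives:
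\[
\partial_j\big(u_jP_{li}\partial_k\Pi_{ik}\big)=\partial_k\big(P_{li}\,u\cdot\nabla\Pi_{ik}+\partial_j(u_jP_{li})\Pi_{ik}\big)-\partial_j\big(\partial_k(u_jP_{li})\Pi_{ik}\big).
\]
Since $u\cdot\nabla v=(\nabla v)u$, these two terms contribute to $G$ a field bounded by
\[
C\big(|v|Y+|u\cdot\nabla\pi|+|\nabla u||\Pi|\big).
\]

Now $\|\Pi\|_{r_-/2}\le C\|v\|_{r_-}^2$ and $1/r+2/r_-=1/2$. For these exponents, Calder\'on's commutator theorem \cite{Ca} states that
\[
\|u_kR_iR_j\partial_k\psi-R_iR_j(u_k\partial_k\psi)\|_2\le C\|\nabla u\|_r\|\psi\|_{r_-/2}.
\]
Taking $\psi=v_iv_j$ gives $\|u\cdot\nabla\pi\|_2\le C\||v|Y\|_2+C\|\nabla u\|_r\|v\|_{r_-}^2$. H\"older's inequality in time finishes the proof.
\end{proof}

In the tumbling case, $Y$ is in turn controlled by $b$.

\begin{lemma}\label{ell}
If $\alpha_2\alpha_3<0$, then at almost every time
\[
\|Y\|_{r_+}\le C\|b\|_{r_+}+C\big\||v||\nabla u|\big\|_{r_+}+C(1+\|\nabla u\|_r)^{r/(r-3)}\|v\|_{r_+}.
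\]
\end{lemma}

\begin{proof}
Here $a_+a_->0$ and $a_++a_-=1$, so $M=a_-P+a_+u\otimes u$ is uniformly positive definite. Let $w=u\cdot v$. Then
\begin{equation}\label{Yw}
(\nabla v)^Tu=\nabla w-(\nabla u)^Tv,\qquad a_+(\nabla v)u=b+M(\nabla v)^Tu .
\end{equation}
The field $(\nabla v)u+v\dv u-v\cdot\nabla u=\dv(v\otimes u-u\otimes v)$ is divergence free. Hence
\[
\dv(M\nabla w)=\dv\xi,\qquad|\xi|\le|b|+C|v||\nabla u| .
\]

Let $\rho=\varepsilon(1+\|\nabla u\|_r)^{-r/(r-3)}$. By Morrey's inequality, the oscillation of $M$ on any ball of radius $2\rho$ is at most $C\varepsilon^{1-3/r}$. For a small fixed $\varepsilon$, the interior $W^{1,r_+}$ estimate for equations with nearly constant coefficients gives
\[
\|\nabla w\|_{L^{r_+}(B_\rho(x))}\le C\|\xi\|_{L^{r_+}(B_{2\rho}(x))}+C\rho^{-1}\|w\|_{L^{r_+}(B_{2\rho}(x))}.
\]
Sum the $r_+$-th powers over a covering of bounded overlap, and use \eqref{Yw}.
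\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that $\nabla u\in L^q(T_0,T^*;L^r)$, and that either $\alpha_2\alpha_3<0$ or $\partial_tu\in L^2(T_0,T^*;L^3)$. We prove \eqref{reg} with $O=\R^3$. Choose $t_0\in(T_0,T^*)$ such that
\[
\delta:=\int_{t_0}^{T^*}(1+\|\nabla v\|_2^2)\,dt\le1,\qquad K:=\|\nabla u\|_{L^q(t_0,T^*;L^r)}\le1 .
\]
Define $I$, $S$ and $Q$ as in Section \ref{sec4} with $\eta\equiv1$, and keep the conventions on $C$ and $C_0$.

\textbf{Step 1.} We begin with estimates common to both cases. If $2/m+3/n=1$ and $3<n\le6$, then $\|v\|_n\le C\|\nabla v\|_2^{1/2+2/m}$ by Lemma \ref{energy}. Hence $\|v\|_{m,n}\le C\delta^{1/m}S^{1/4}$. By \eqref{scal},
\begin{equation}\label{vm}
\|v\|_-\le C\delta^{1/8}S^{1/4},\qquad\|v\|_{2q,r_+}\le CS^{1/4}.
\end{equation}
The Gagliardo--Nirenberg inequality $\|\nabla^2u\|_{r_+}^2\le C\|\nabla u\|_r\|\nabla^3u\|_2$ and \eqref{vm} give
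\begin{equation}\label{gp}
\|h\|_++\big\||v||\nabla u|\big\|_+\le CS^{1/4}.
\end{equation}
Since $|I|\le1$, we also have
\begin{equation}\label{R1}
\int_I\mathcal R_1\,dt=\iint|\nabla u|^2Z^2\le C\int_I\|\nabla u\|_r^2\|Z\|_2^{2-6/r}\|Z_1\|_2^{6/r}\,dt\le CK^2S .
\end{equation}

Let $q_+',r_+'$ be the exponents conjugate to $q_+,r_+$. Then $1/r_+'=1/r_-+1/2$, and likewise for $q_+'$. The Gagliardo--Nirenberg inequality gives $\|Q\|_{r_+'}\le C\|v\|_{r_-}\|\nabla^2v\|_2$, so that
\begin{equation}\label{Qp}
\|Q\|_{q_+',r_+'}\le C\delta^{1/8}S^{3/4}.
\end{equation}
Lemmas \ref{high} and \ref{stretch}, together with \eqref{gp}--\eqref{Qp}, now yield
\begin{equation}\label{main5}
S\le C_0+C(K^2+\delta^{1/8})S+C\iint|b|\,Q .
\end{equation}

\textbf{Step 2.} Suppose that $\alpha_2\alpha_3<0$. Since $4r/(r-3)\le q$, the function $(1+\|\nabla u\|_r)^{r/(r-3)}$ belongs to $L^4(T_0,T^*)$. Lemma \ref{ell}, \eqref{vm} and \eqref{gp} therefore give
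\begin{equation}\label{Yb}
\|Y\|_+\le C\|b\|_++CS^{1/4}.
\end{equation}
By \eqref{point} and \eqref{R1}, $\|\dv\sigma\|_{2,2}\le CS^{1/2}$. It follows from Lemma \ref{Glem} and \eqref{Yb} that
\[
\|G\|_{2,2}\le CS^{1/4}\big(\|b\|_++S^{1/4}\big).
\]

Next, $\|\partial_tu\|_2\le C(\|\nabla v\|_2+\|h\|_2+\|v\|_{H^1}\|\nabla u\|_r)$ is integrable on $(T_0,T^*)$. Thus $f=u-u_\infty$ is bounded in $L^2\cap L^\infty$ up to time $T^*$, and $\|f\|_++\|F\|_{2,2}\le C$. Lemma \ref{LP} and \eqref{gp} give
\[
\|b\|_+\le CS^{1/8}\big(\|b\|_++S^{1/4}\big)^{1/2}+CS^{1/4}+C_0 .
\]
The left side is finite, by \eqref{scal} and because $\nabla v\in L^\infty(I;L^2)\cap L^2(I;L^6)$. Hence $\|b\|_+\le CS^{1/4}+C_0$. From \eqref{Qp} and \eqref{main5} we obtain
\[
S\le C(K^2+\delta^{1/8})S+C_0S^{3/4}.
\]
Both $K$ and $\delta$ tend to zero as $t_0\to T^*$. For $t_0$ close to $T^*$, therefore, $S$ is bounded independently of $t_1$. This proves (i).

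\textbf{Step 3.} Suppose instead that $\partial_tu\in L^2(T_0,T^*;L^3)$. By \eqref{dirb} and \eqref{gp}, $\|b-\partial_tu\|_+\le CS^{1/4}$. Since $\|Q\|_{3/2}\le C\|\nabla v\|_2\|\nabla^2v\|_2$, we get
\[
\iint|b|\,Q\le C\big(\delta^{1/8}+\|\partial_tu\|_{L^2(t_0,T^*;L^3)}\big)S .
\]
For $t_0$ close to $T^*$, \eqref{main5} again bounds $S$ independently of $t_1$. This proves (ii).
\end{proof}

\end{document}
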